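\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{main-result}{Main Result}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A Short Analysis of Best-Response Dynamics\\with Item Bidding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an auction with item bidding, every item is sold in its own second-price auction. D\"utting and Kesselheim showed that if the bidders take turns in updating their bids, the updates are $\alpha$-aggressive, and the dynamic is $\beta$-safe, then from the end of the first round onwards the welfare is at least an $\alpha/((1+\alpha+\beta)\beta)$ fraction of the optimum.

We give a short proof of this theorem. We replay the bids of one round as an ascending auction, first the new bids in their order and then the old bids in reverse order. Aggressiveness bounds the price increases in the first half from below, safety bounds those in the second half from above, and the final prices certify the guarantee. We also reprove the accompanying impossibility result for subadditive valuations, with one double count in place of linear algebra.
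\end{abstract}


\section{Introduction}

In a combinatorial auction, $m$ items are to be divided among $n$ bidders who have values for bundles. A simple way to do this is to run one second-price auction per item. The equilibria of the resulting game have high welfare under natural assumptions, but bidders who repeatedly respond to each other may need exponentially many steps to reach one \cite{CKS16}.

D\"utting and Kesselheim \cite{DK} showed that one round of suitable updates already gives high welfare. Their proof follows the sum of the winning bids through the round. This sum can move in both directions, so they establish two bounds on its final value, one for a low start and one for a high start, and then combine them.

In this paper we look at the same bids in a different order and let prices only rise. The theorem then follows in a single pass, in which the initial sum of the winning bids plays no role.


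\subsection{The Setting}

We use the model of \cite{DK}. There is a set $N$ of $n$ bidders and a set $M$ of $m$ items. Bidder $i$ has a monotone valuation $v_i\colon 2^M \to \mathbb{R}_{\ge 0}$ and submits a bid $b_i \in \mathbb{R}_{\ge 0}^M$. Each item $j$ goes to a highest bidder $i$, with ties resolved by any fixed rule, at the price $\max_{k \neq i} b_{k,j}$. An empty maximum is $0$. The utility $u_i(b)$ is bidder $i$'s value for the items won minus the payment. The social welfare $SW(b)$ is the total value of the allocation, and $OPT(v)$ is the largest total value of any allocation.

A bidder can always outbid the others on a set $S$ and bid zero elsewhere. Any further items won in this way are free, so
\begin{equation}\label{eq:buy}
	\max_{b_i'} u_i(b_i', b_{-i}) \;\ge\; v_i(S) - \sum_{j \in S} \max_{k \neq i} b_{k,j} \qquad \text{for all } S \subseteq M \enspace.
\end{equation}
This property of the model, on which \cite{DK} relies as well, is all that the welfare guarantees need from the valuations.

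A bidding dynamic is a sequence of profiles $b^0, b^1, \ldots$ in which one bidder updates his bid in each step. It is \emph{round-robin} if the bidders take turns in a fixed cyclic order.


\subsection{Aggressive and Safe Dynamics}

Treating the bids as additive valuations gives the \emph{declared welfare} and the \emph{declared utilities}. With $z^+ = \max\{z,0\}$, and whatever the tie-breaking rule, they are
\[
	DW(b) = \sum_{j \in M} \max_{k} b_{k,j}
	\qquad \text{and} \qquad
	u_i^D(b) = \sum_{j \in M} \Big( b_{i,j} - \max_{k \neq i} b_{k,j} \Big)^+ \enspace.
\]
The following two conditions from \cite{DK} limit underbidding and overbidding, respectively.

\begin{definition}
For $\alpha \ge 0$, an update by bidder $i$ is \emph{$\alpha$-aggressive} if the resulting profile $b$ satisfies $u_i^D(b) \ge \alpha \cdot \max_{b_i'} u_i(b_i', b_{-i})$.
\end{definition}

\begin{definition}
For $\beta \ge 1$, a dynamic is \emph{$\beta$-safe} if $u_i^D(b^t) \le \beta \cdot u_i(b^t)$ for all $i \in N$ and $t \ge 0$.
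\end{definition}


\subsection{Our Results}

Our main contribution is a simpler proof of the main theorem of \cite{DK}, with the same hypotheses and the same constant.

\begin{main-result}[D\"utting and Kesselheim]
From step $n$ onwards, every $\beta$-safe round-robin dynamic with $\alpha$-aggressive updates has social welfare at least $\frac{\alpha}{(1+\alpha+\beta)\beta} \cdot OPT(v)$.
\end{main-result}

The proof rests on one observation. List the new bids of a round forwards, followed by the old bids backwards. Then the bids that a bidder faced in his turn include everything listed before his new bid, and are included in everything listed before his old bid. These two inclusions are exactly what is needed to apply the two definitions.

We also simplify the proof of the second main result of \cite{DK}.

\begin{main-result}[D\"utting and Kesselheim]
With subadditive valuations, best-response dynamics without overbidding on the grand bundle cannot have a point-wise welfare guarantee better than $O(\log\log m / \log m)$.
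\end{main-result}

Both proofs are self-contained and use no earlier results.


\subsection{Related Work}

The closest work is \cite{DK}, which contains the only earlier proofs of these results that we know of. Its welfare guarantee is assembled from four lemmata (Lemmas 3.3--3.6 in the arXiv version). We keep three of its ingredients: the running maximum of the new bids (Lemma 3.3), the deviation to an optimal bundle (used in Lemma 3.4 and going back to Christodoulou et al.~\cite{CKS16}), and the comparison of declared and actual welfare (Lemma 3.6). Our addition is to continue the running maximum backwards through the old bids. This removes the split into a low and a high start, and with it the longest step, Lemma 3.5, which shows that a round preserves an $\alpha/\beta$ fraction of the declared welfare. In particular, we need no identity for the change of declared welfare in a step, no bound on the loss per step, and no condition on the sign of $\beta/\alpha - 1$.

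One-round guarantees for best responses were studied earlier by Mirrokni and Vetta \cite{MV04}, who obtained a factor of $1/3$ for basic-utility games. In those games a best response never lowers the social objective.

Our accounting also has relatives in streaming submodular maximization. Chakrabarti and Kale \cite{CK15} and Chekuri et al.~\cite{CGQ15} bound the value of all elements ever held through the final solution and the values of the discarded elements. Huang et al.~\cite{HTW20} measure marginal values along a fictitious ordering of the stream.


\section{Welfare Guarantees}

In this section we prove the first main result. The updates need not be best responses.

\begin{theorem}[{\cite[Theorem 3.1]{DK}}]\label{thm:main}
Let $b^0, b^1, \ldots$ be a $\beta$-safe round-robin dynamic whose updates are $\alpha$-aggressive. Then for every $t \ge n$,
\[
	SW(b^t) \ge \frac{\alpha}{(1+\alpha+\beta)\beta} \cdot OPT(v) \enspace.
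\]
\end{theorem}

The guarantee for the average welfare, which is stronger when $\beta$ is large, comes as a by-product.

\begin{theorem}[{\cite[Theorem 3.2]{DK}}]\label{thm:average}
Under the same assumptions, for every $T \ge 1$,
\[
	\frac{1}{T} \sum_{t=1}^T SW(b^t) \ge \frac{\alpha}{(1+2\alpha)\beta} \cdot \Big(1 - \frac{n}{T}\Big) \cdot OPT(v) \enspace.
\]
\end{theorem}


\subsection{Proof of Theorem \ref{thm:main}}

We construct item prices that have a small sum and yet are at least the prices that any bidder faced in the last $n$ steps.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $x = b^{t-n}$ and $y = b^t$, and number the bidders in the order in which they move between these two profiles. Bidder $i$ thus replaces $x_i$ by $y_i$ while facing the prices
\[
	p_{i,j} = \max\{ y_{1,j}, \ldots, y_{i-1,j},\; x_{i+1,j}, \ldots, x_{n,j} \} \enspace.
\]
Let $U_i$ be his best-response utility at that moment, and let $U = \sum_i U_i$. His update is aggressive, and the profile just before it is safe and gives him utility at most $U_i$. Hence
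\[
	\sum_j (y_{i,j} - p_{i,j})^+ \ge \alpha U_i
	\qquad \text{and} \qquad
	\sum_j (x_{i,j} - p_{i,j})^+ \le \beta U_i \enspace.
\]

Now start with item prices $q = 0$ and read the $2n$ bids in the order
\[
	\underbrace{y_1, \ldots, y_{i-1}}_{\text{faced by } i},\; y_i, \ldots, y_n,\;
	\underbrace{x_n, \ldots, x_{i+1}}_{\text{faced by } i},\; x_i, \ldots, x_1 \enspace.
\]
Reading a bid $z$ replaces each $q_j$ by $\max\{q_j, z_j\}$, which adds $\sum_j (z_j - q_j)^+$ to the total price. When we reach $y_i$ we have $q \le p_i$ on every item, so $y_i$ adds at least $\alpha U_i$. When we reach $x_i$ we have $q \ge p_i$ on every item, so $x_i$ adds at most $\beta U_i$. Halfway through the list the total price is $DW(y)$. Therefore, with $q$ now denoting the final prices,
\begin{equation}\label{eq:halves}
	\alpha U \le DW(y)
	\qquad \text{and} \qquad
	\sum_j q_j \le DW(y) + \beta U \enspace.
\end{equation}

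Let $S_1^*, \ldots, S_n^*$ be an optimal allocation. Since $p_i \le q$, inequality \eqref{eq:buy} gives $v_i(S_i^*) \le U_i + \sum_{j \in S_i^*} q_j$. Summing over $i$ and applying \eqref{eq:halves},
\begin{equation}\label{eq:opt}
	\alpha \cdot OPT(v) \le \alpha U + \alpha \sum_j q_j \le (1+\beta)\, \alpha U + \alpha \cdot DW(y) \le (1+\alpha+\beta) \cdot DW(y) \enspace.
\end{equation}
Finally, if $R \ge 0$ is the sum of the payments at $y$, then safety and $\beta \ge 1$ yield
\begin{equation}\label{eq:declared}
	DW(y) = R + \sum_i u_i^D(y) \le \beta \Big( R + \sum_i u_i(y) \Big) = \beta \cdot SW(y) \enspace.
\end{equation}
Together, \eqref{eq:opt} and \eqref{eq:declared} prove the theorem.
\end{proof}


\subsection{Proof of Theorem \ref{thm:average}}

Here a cruder estimate of the same prices is enough.

\begin{proof}[Proof of Theorem \ref{thm:average}]
We may assume $T > n$. Each final price $q_j$ above is the highest bid on $j$ in $x$ or in $y$, so $\sum_j q_j \le DW(x) + DW(y)$. The first inequalities of \eqref{eq:halves} and \eqref{eq:opt} then give
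\[
	\alpha \cdot OPT(v) \le (1+\alpha) \cdot DW(b^t) + \alpha \cdot DW(b^{t-n}) \enspace.
\]
Summing over $t = n+1, \ldots, T$ shows that $\alpha (T-n) \cdot OPT(v) \le (1+2\alpha) \sum_{t=1}^T DW(b^t)$. It remains to apply \eqref{eq:declared}, which holds at every profile of the dynamic.
\end{proof}


\section{Lower Bound for Subadditive Valuations}

We turn to the second main result. A valuation is subadditive if $v_i(S \cup T) \le v_i(S) + v_i(T)$ for all $S, T \subseteq M$. Bidder $i$ does not overbid on the grand bundle if $\sum_j b_{i,j} \le v_i(M)$.

\begin{theorem}[{cf.\ \cite[Theorem 4.1]{DK}}]\label{thm:lower}
For every $m \ge 16$ there are two subadditive valuations on $m$ items such that
\[
	SW(b) \le \frac{10 \ln\ln m}{\ln m} \cdot OPT(v)
\]
whenever the first bidder does not overbid on the grand bundle and the second bidder plays a best response.
\end{theorem}

In a best-response dynamic without overbidding on the grand bundle, this bound holds after each move of the second bidder. If, as in \cite{DK}, every bidder is activated infinitely often, it therefore holds at infinitely many time steps. The case $m = 2^k - 1$ gives the asymptotic statement of \cite{DK}.


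\subsection{Proof of Theorem \ref{thm:lower}}

We follow the plan of \cite{DK}. The first bidder has a set-cover valuation, as in \cite{BR11}. The second bidder wants any one of several sets, one of which is cheap by averaging, and each of which is ruinous for the first bidder to lose. In \cite{DK} these sets come from subspaces of $\mathbb{F}_2^k$. We take the complements of the covering sets themselves, in the familiar set system of all $r$-element subsets.

\begin{definition}\label{def:instance}
Let $r \ge 1$, $L = r(r+1)$, and $m \ge \binom{L}{r}$. Label each item with an $r$-element subset of $[L]$, using every such subset at least once. For $a \in [L]$ let $D_a$ be the set of items whose label contains $a$.
\begin{enumerate}
\item First bidder: $v_1(T)$ is the least number of sets of the form $M \setminus D_a$ that cover $T$.
\item Second bidder: $v_2(T) = 4$ if $T$ contains some $D_a$, $v_2(\emptyset) = 0$, and $v_2(T) = 2$ otherwise.
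\end{enumerate}
\end{definition}

The sets $M \setminus D_a$ with $a \in A$ cover $M$ exactly if no label contains $A$, that is, if $|A| > r$. So $v_1$ is well defined and $OPT(v) \ge v_1(M) = r+1$. Both valuations are monotone. They are subadditive because covers can be united, and because $v_2$ lies between $2$ and $4$ on non-empty sets.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $r = \lfloor \ln m / (2 \ln\ln m) \rfloor$. For $m \ge 16$ we have $2 \le r+1 \le \ln m$, so $\binom{L}{r} \le (r+1)^{2r} \le m$ and Definition \ref{def:instance} applies. Every item lies in exactly $r$ of the sets $D_a$, and hence
\[
	\sum_{a \in [L]} \sum_{j \in D_a} b_{1,j} = r \sum_{j \in M} b_{1,j} \le r(r+1) = L \enspace.
\]
Thus some $D_a$ costs the second bidder at most $1$. His best response then has utility at least $3$, so it wins all of some set $D_{a'}$. The first bidder is left with a subset of $M \setminus D_{a'}$, which is worth at most $1$ to him. We conclude that $SW(b) \le 5$, whereas $OPT(v) \ge r+1 > \ln m / (2 \ln\ln m)$.
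\end{proof}


\section{Concluding Remarks and Outlook}

The two bounds in \eqref{eq:halves} use only that the declared welfare is a submodular function of the set of bids and that the declared utilities are its marginal values. It would be interesting to see which other mechanisms can be analyzed by the same ordering. We have not revisited the results of \cite{DK} on lazy updates and on other activation orders. Their adversarial construction shows that some restriction on the order is necessary. In our proof it enters through the list, which contains exactly one old and one new bid per bidder.


\end{document}
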